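# Horn interpolants for ELI: undecidability, and a decidable Horn language with Craig interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortin, Konev and Wolter showed that $\mathcal{ELI}$ lacks Craig interpolation and projective Beth definability, even when Horn-$\mathcal{ALCI}_u$ concepts are admitted as interpolants. We strengthen this failure to undecidability: no algorithm decides whether such an interpolant or explicit definition exists. We then repair the failure within Horn logic. A simple grammar captures exactly the intersection of $\mathcal{ALCI}$ and first-order Horn logic, and the resulting language is decidable and has Craig interpolation. In it, every entailed $\mathcal{ELI}$ inclusion has an interpolant of double exponential size, and this bound is optimal.

## 1. Introduction

### 1.1 Setting

A *role* $\rho$ is a role name $r$, an inverse $r^-$, or the universal role $u$. Throughout, $\mathcal L$ is one of $\mathcal{ALC}$, $\mathcal{ALCI}$, $\mathcal{ALC}_u$, $\mathcal{ALCI}_u$, where $\mathcal I$ admits inverses and the subscript admits $u$. *Positive* concepts $L$ and *Horn-$\mathcal L$* concepts $H$ are given by

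$$L::=\top\mid\bot\mid P\mid L\sqcap L\mid L\sqcup L\mid\exists\rho.L,$$
$$H::=\top\mid\bot\mid P\mid H\sqcap H\mid L\to H\mid\exists\rho.H\mid\forall\rho.H,$$

with $P$ a concept name and $\rho$ a role of $\mathcal L$. A Horn-$\mathcal L$ ontology is a finite set of inclusions $L\sqsubseteq H$. $\mathcal{ELI}$ concepts are positive concepts without $\bot,\sqcup,u$. *Horn-FO* is the closure of first-order Horn clauses under $\wedge,\forall,\exists$. We identify concepts with their first-order translations.

An *interpolant* for $C_1\sqsubseteq C_2$ under $\mathcal O_1,\mathcal O_2$ is a concept $C$ over $\mathrm{sig}(\mathcal O_1,C_1)\cap\mathrm{sig}(\mathcal O_2,C_2)$ such that $\mathcal O_1\cup\mathcal O_2$ entails $C_1\sqsubseteq C$ and $C\sqsubseteq C_2$. A language has the *Craig interpolation property* (CIP) if every entailed inclusion has an interpolant.

A *$\Sigma$-definition* of a concept name $A$ under $\mathcal O$ is a concept $C$ over $\Sigma$ with $\mathcal O\models A\equiv C$. Let $\mathcal O'$ and $A'$ result from renaming all symbols outside $\Sigma$. Then $A$ is *implicitly definable* if $\mathcal O\cup\mathcal O'\models A\sqsubseteq A'$. The *projective Beth definability property* (PBDP) says that implicitly definable names have definitions.

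Every model of $\mathcal O$ becomes a model of $\mathcal O\cup\mathcal O'$ when the renamed symbols are interpreted like the originals. Hence:

> **(†)** The $\Sigma$-definitions of $A$ under $\mathcal O$, for $\Sigma\subseteq\mathrm{sig}(\mathcal O)$, are exactly the interpolants for $A\sqsubseteq A'$ under $\mathcal O,\mathcal O'$. In particular, the CIP implies the PBDP.

### 1.2 Previous results

$\mathcal{ALC}$ and $\mathcal{ALCI}$ have the CIP [2], and Horn-FO premises have Horn-FO interpolants [3, 7]. But $\mathcal{ALCI}$ is not Horn, and Horn-FO is undecidable. For Horn description logics, the best results I know of are those of Fortin, Konev and Wolter [4].

* $\mathcal{ELI}$ and Horn-$\mathcal{ALC}$ lack the CIP and PBDP, even if Horn-$\mathcal{ALCI}_u$ concepts are admitted as interpolants [4, Theorems 1 and 8].
* The existence of $\mathcal{ELI}$ interpolants under $\mathcal{ELI}$ or Horn-$\mathcal{ALCI}$ ontologies is ExpTime-complete. *If* one exists, one of double exponential size can be computed in double exponential time, and this is optimal [4, Theorems 3 and 7].

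Their discussion and appendix leave the following questions open.

1. What is the complexity of interpolant existence when Horn concepts are admitted?
2. Is there any decidable Horn language that extends Horn-$\mathcal{ALCI}$ and has the CIP and PBDP?
3. Do interpolants exist in the intersection of $\mathcal{ALCI}$ and Horn-FO, and does that intersection have a syntactic description?

Jung, Papacchini, Wolter and Zakharyaschev [5] had asked for such a description for $\mathcal{ALC}$, after showing that Horn-$\mathcal{ALC}$ does not provide one. They also showed that, without an ontology, it is decidable whether an $\mathcal{ALC}$ concept is equivalent to a Horn-$\mathcal{ALC}$ concept. Undecidability of interpolant existence was known for much stronger decidable logics, such as two-variable logic with two equivalence relations [8].

### 1.3 New results

We answer all three questions.

**Theorem 1.** Let $\mathcal H$ be any decidable set of concepts with Horn-$\mathcal{ALC}\subseteq\mathcal H\subseteq$ Horn-$\mathcal{ALCI}_u$. The existence of interpolants in $\mathcal H$ and the existence of definitions in $\mathcal H$ are $\Sigma^0_1$-complete, hence undecidable. This holds for Horn-$\mathcal{ALC}$ ontologies and for $\mathcal{ELI}$ ontologies, even when the inclusion is known to be entailed, or the name to be implicitly definable. No computable function bounds the size of smallest interpolants or definitions in $\mathcal H$.

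Admitting nominals in $\mathcal H$ changes nothing, since our signatures contain no individual names.

The *tree-Horn formulas* $\mathrm{TH}(\mathcal L)$ are given by

$$\psi::=\top\mid\bot\mid P(x)\mid\psi\wedge\psi\mid P(x)\to\psi\mid\exists y(\rho(x,y)\wedge\psi)\mid\forall y(\rho(x,y)\to\psi).$$

Here $x,y$ are any distinct variables and $\rho$ is a role of $\mathcal L$. We read $r^-(x,y)$ as $r(y,x)$ and $u(x,y)$ as true. Unlike in description logics or the guarded fragment, the scope of a quantifier may have arbitrary further free variables. A $\mathrm{TH}(\mathcal L)$ *concept* is such a formula with at most one free variable. A $\mathrm{TH}(\mathcal L)$ *ontology* is a finite set of sentences $\forall x\,\psi(x)$.

**Theorem 2.**

1. A formula is equivalent to a $\mathrm{TH}(\mathcal L)$ concept iff it is equivalent both to an $\mathcal L$ concept and to a Horn-FO formula. The same holds for ontologies.
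2. $\mathrm{TH}(\mathcal L)$ extends Horn-$\mathcal L$ and has decidable entailment. It has the CIP and PBDP whenever $\mathcal L$ has the CIP, in particular for $\mathcal{ALC}$ and $\mathcal{ALCI}$.

The last theorem attains the bounds of [4] without the hypothesis that an interpolant exists.

**Theorem 3.** Let $\mathcal O_1,\mathcal O_2,C_1$ be in Horn-$\mathcal{ALCI}$, and let $C_2$ be a positive $\mathcal{ALCI}$ concept. (This covers all $\mathcal{ELI}$ inputs.) If $\mathcal O_1\cup\mathcal O_2\models C_1\sqsubseteq C_2$, then a $\mathrm{TH}(\mathcal{ALCI})$ interpolant of at most double exponential size can be computed in double exponential time. Double exponential size is necessary already for definitions under $\mathcal{ELI}$ ontologies.

## 2. Proof of Theorem 1

### 2.1 The reduction

Let $M$ be a deterministic Turing machine started on the empty tape. Assume that its head starts in cell 1 and never visits cell 0, and that it can halt only in one fixed state on one fixed symbol. The usual coding of configurations gives a finite alphabet $\Gamma$, symbols $\square,\iota,h\in\Gamma$, and a map $f:\Gamma^3\to\Gamma$. The configurations $c_m\in\Gamma^{\mathbb N}$ satisfy

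$$c_0=\square\,\iota\,\square\,\square\cdots,\qquad c_{m+1}(0)=\square,\qquad c_{m+1}(i+1)=f(c_m(i),c_m(i+1),c_m(i+2)),$$

and $M$ halts iff $h$ occurs in some $c_m$.

The signature $\Sigma$ consists of the role names $v,q,r,s,t,n$ and the concept names in

$$\Lambda=\{D,G_0,G_1\}\cup\{P^p_\gamma: p\in\{0,1\},\ \gamma\in\Gamma\}.$$

The ontology $\mathcal O_M$ has the following axioms, for all $p\in\{0,1\}$ and $\alpha,\beta,\gamma\in\Gamma$.

1. $A\sqsubseteq\exists v.\top\sqcap\forall v.D\sqcap\forall q.\mathsf{Copy}$
2. $\exists v.\top\sqsubseteq\exists v.W$
3. $\exists v.(W\sqcap D)\sqsubseteq\exists q.\mathsf{Run}$
4. $\exists v.(W\sqcap D)\sqcap\exists q.(\mathsf{Run}\sqcap\exists r.\exists s.\mathsf{Halt})\sqsubseteq A$
5. $\mathsf{Copy}\sqsubseteq\forall r.\exists t.W$
6. $\mathsf{Copy}\sqcap\exists r.\exists t.(W\sqcap D)\sqsubseteq\exists r.(\exists s.U_p\sqcap\exists t.G_p)$
7. $U_p\sqsubseteq P^p_\gamma\sqcap\exists n.U_p$
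8. $\mathsf{Run}\sqsubseteq\forall r.\forall t.D\sqcap\exists r.\exists s.(P^0_\square\sqcap\exists n.(P^0_\iota\sqcap\exists n.Z))$ and $Z\sqsubseteq P^0_\square\sqcap\exists n.Z$
9. $\mathsf{Run}\sqsubseteq\forall r.(\exists t.G_p\to\forall s.(T_p\sqcap P^{1-p}_\square))$
10. $T_p\sqsubseteq\forall n.T_p$ and $T_p\sqcap P^p_\alpha\sqcap\exists n.(P^p_\beta\sqcap\exists n.P^p_\gamma)\sqsubseteq\forall n.P^{1-p}_{f(\alpha,\beta,\gamma)}$
11. $P^p_h\sqsubseteq\mathsf{Halt}$ and $\exists n.\mathsf{Halt}\sqsubseteq\mathsf{Halt}$

This is a Horn-$\mathcal{ALC}$ ontology. It is equivalent to an $\mathcal{ELI}$ ontology: split conjunctions on the right, rewrite $L\sqsubseteq\forall\rho.H$ as $\exists\rho^-.L\sqsubseteq H$, and rewrite $L\sqsubseteq(L'\to H)$ as $L\sqcap L'\sqsubseteq H$. The use of a hidden witness such as $W$ to test a universal restriction comes from [4, Theorem 8].

Informally, a tape is an $n$-path with two tracks. Under $\mathsf{Run}$, the flag $G_p$ causes one machine step from track $p$ to track $1-p$. Axioms (5)–(7) have Horn consequences that copy one track to a new, flagged tape. A Horn definition has to request these copies one at a time.

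**Lemma 4.** For every $M$, the name $A$ is implicitly definable from $\Sigma$ under $\mathcal O_M$.

*Proof.* We show that $A(x)$ is equivalent under $\mathcal O_M$ to the $\Sigma$-formula

$$(\exists v.\top\sqcap\forall v.D)(x)\wedge\forall y\Big(q(x,y)\to\forall z\big(r(y,z)\to\exists z'\,(t(z,z')\wedge(D(z')\to(\exists r.\exists s.P^0_h)(y)))\big)\Big).$$

If $A(x)$ holds, use (1), choose $z'\in W$ by (5), and apply (6) and (7).

Conversely, assume the formula. By (2) and (3), $x$ has a $q$-successor $y\in\mathsf{Run}$. By (8), $y$ has an $r$-successor $z$, and all $t$-successors of $z$ are in $D$. So $y$ satisfies $\exists r.\exists s.P^0_h$, and (11) and (4) give $A(x)$. ∎

**Lemma 5.** If $M$ halts, then $A$ has a Horn-$\mathcal{ALC}$ $\Sigma$-definition under $\mathcal O_M$.

*Proof.* Let $c_k(i)=h$ and $\ell=k+i$. For $m\le k$ and $p=m\bmod 2$, put

$$E_m=P^p_{c_m(0)}\sqcap\exists n.\big(P^p_{c_m(1)}\sqcap\dots\sqcap\exists n.P^p_{c_m(\ell-m)}\big).$$

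Define

$$H=\exists v.\top\sqcap\forall v.D\sqcap\forall q.\mathop{\Large\sqcap}_{m<k}\Big(\exists r.\exists s.E_m\to\exists r.\big(\exists s.E_m\sqcap\exists t.(D\to G_{m\bmod 2})\big)\Big).$$

*$A\sqsubseteq H$.* By (1), it suffices to check the $m$-th implication at an element $y\in\mathsf{Copy}$. Let $p=m\bmod 2$, and let $z$ be an $r$-successor of $y$ satisfying $\exists s.E_m$. By (5), $z$ has a $t$-successor in $W$. If that successor is not in $D$, then $z$ itself witnesses the conclusion. If it is in $D$, then (6) provides a witness, because (7) entails $U_p\sqsubseteq E_m$.

*$H\sqsubseteq A$.* By (2) and (3), an instance of $H$ satisfies $\exists v.(W\sqcap D)$ and has a $q$-successor $y\in\mathsf{Run}$. We show by induction that $y$ satisfies $\exists r.\exists s.E_m$ for all $m\le k$. The case $m=0$ follows from (8).

For the step, let $p=m\bmod 2$. By $H$, the element $y$ has an $r$-successor $z$ satisfying $\exists s.E_m\sqcap\exists t.(D\to G_p)$. By (8), $z$ satisfies $\exists t.G_p$. By (9) and (10), the path witnessing $E_m$ then also witnesses $E_{m+1}$.

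Finally, $E_k\sqsubseteq\mathsf{Halt}$ by (11), so (4) gives $A$. ∎

In §§2.2–2.4 we assume that $M$ **does not halt**. We construct two models of $\mathcal O_M$ and a Horn simulation between them, in the sense of [5], that also respects inverse roles and $u$.

### 2.2 A powerset structure

Write $\rho(x)$ for the set of $\rho$-successors of $x$. The $\Sigma$-structure $\mathcal N$ is the disjoint union of five *levels*.

* $N_0$ consists of all *words* $w\subseteq\Lambda\times\mathbb N$. A word $w$ satisfies $P\in\Lambda$ iff $(P,0)\in w$. Its unique $n$-successor is its shift $\{(P,i):(P,i+1)\in w\}$.
* $N_1$ consists of all pairs $x=(S,T)$ of subsets of $N_0$, with $s(x)=S$ and $t(x)=T$.
* $N_2$ consists of all subsets $x$ of $N_1$, with $r(x)=x$.
* $N_3$ consists of all pairs $x=(V,\varepsilon)$ with $V\subseteq N_2$ and *sign* $\varepsilon\in\{+,-\}$. Here $q(x)=V$. We set $v(x)=\{e_2\}$ for sign $+$, and $v(x)=\{e_0,e_1\}$ for sign $-$.
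* The last level is $\{e_0,e_1,e_2\}$. The name $D$ holds at $e_1$ and $e_2$.

There are no other labels or edges. Put $R_1=\{s,t\}$, $R_2=\{r\}$ and $R_3=\{q\}$.

We define relations $b\le x$ and $X\Vdash b$ within each level, where $X$ is always a nonempty set. For any set $Y$, write

$$\mathrm{cl}(Y)=\{b: X\Vdash b\text{ for some }X\subseteq Y\}.$$

On $N_0$, let $b\le x$ iff $b\subseteq x$, and let $X\Vdash b$ iff $b=\bigcap X$.

On the last level, let $e_i\le e_j$ iff $i=j$ or $j\ne0$, and let $X\Vdash e_i$ iff $X=\{e_i\}$.

On $N_k$, for $k=1,2,3$ in turn, let $b\le x$ iff for all $\rho\in R_k$ each member of $\rho(b)$ is $\le$ some member of $\rho(x)$. Let $X\Vdash b$ iff:

* **(a)** $b\le x$ for all $x\in X$;
* **(b)** for $\rho\in R_k$, if a set $Y$ meets $\rho(x)$ for every $x\in X$, then $\mathrm{cl}(Y)$ meets $\rho(b)$;
* **(c)** for $\rho\in R_k$, we have $\rho(b)\subseteq\mathrm{cl}(\bigcup_{x\in X}\rho(x))$;
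* **(d)** if $k=3$, some member of $X$ has the sign of $b$.

On every level we have $x\le x$ and $\{x\}\Vdash x$, so $Y\subseteq\mathrm{cl}(Y)$. Also, on every level $X\Vdash b$ implies (a).

We need two operations. First, for nonempty $X\subseteq N_k$ we define $\mu X\in N_k$. For $k=0$, let $\mu X=\bigcap X$. For $k\geq1$ and $\rho\in R_k$, let

$$\rho(\mu X)=\Big\{y\in\mathrm{cl}\Big(\bigcup_{x\in X}\rho(x)\Big):\text{ for each }x\in X,\ y\text{ is}\le\text{some member of }\rho(x)\Big\}.$$

For $k=3$, give $\mu X$ sign $+$ iff all members of $X$ have sign $+$.

Second, for $b\in N_k$, $\rho\in R_k$ and $y\in N_{k-1}$, let $b[\rho,y]$ be $b$ with $y$ added to its $\rho$-successors. For $k=3$, give it sign $-$. Clearly $b\le b[\rho,y]$.

**Lemma 6.**

1. $X\Vdash\mu X$ for every nonempty $X\subseteq N_k$.
2. Let $b\in N_k$, $\rho\in R_k$, and $Y\Vdash b'$ for some $b'\in\rho(b)$. Then $X=\{b[\rho,y]:y\in Y\}$ and $b$ satisfy (a)–(c). This remains true if any $x\ge b$ is added to $X$.

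*Proof.* (1) We use induction on $k$. The case $k=0$ and conditions (a), (c), (d) hold by definition. For (b), let $Y$ meet every $\rho(x)$, and put $Y'=Y\cap\bigcup_{x\in X}\rho(x)$. By induction $Y'\Vdash\mu Y'$. So $\mu Y'$ is below all members of $Y'$, and therefore lies in $\rho(\mu X)\cap\mathrm{cl}(Y)$.

(2) Conditions (a) and (c) are clear. A set meeting $\rho(b)\cup\{y\}$ for all $y\in Y$ either meets $\rho(b)$ or contains $Y$. In both cases its closure meets $\rho(b)$. The successors along any other role in $R_k$ are unchanged, so (b) holds. Enlarging $X$ preserves (b) and (c). ∎

### 2.3 Two models

Define the words

$$\mathbf 0=\emptyset,\qquad\mathbf 1=\Lambda\times\mathbb N,\qquad d=\{(D,0)\},\qquad d_p=\{(D,0),(G_p,0)\},$$
$$\pi_p=\{P^p_\gamma:\gamma\in\Gamma\}\times\mathbb N,\qquad\hat c_m=\{(P^{m\bmod 2}_{c_m(i)},i):i\in\mathbb N\},\qquad w_m=\hat c_m\cup\hat c_{m+1}.$$

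For $j\in\mathbb N$ and $p\in\{0,1\}$, let $m(j,p)$ be the member of $\{j,j+1\}$ of parity $p$. In $N_1$, define

$$\xi_m=(\{w_m\},\{d,d_{m\bmod 2}\}),$$
$$\eta_{j,p}=(\{w_j\cup w_{m(j,p)}\},\{\mathbf 0,\mathbf 1\}),\qquad\zeta_{j,p}=(\{\pi_p\cup w_{m(j,p)}\},\{d,d_p\}).$$

In $N_2$, define $b^*=\{\xi_m:m\in\mathbb N\}$ and $g=\{(\{\mathbf 1\},\{d,\mathbf 1\})\}$. Let $K\subseteq N_2$ consist of the elements

$$\kappa_p=\{\eta_{j,p}:j\in\mathbb N\}\quad(p=0,1),\qquad\lambda_{j,j'}=b^*\cup\{\zeta_{j,0},\zeta_{j',1}\}\quad(j,j'\in\mathbb N).$$

**Lemma 7.** $K\Vdash b^*$.

*Proof.* First, $\{\eta_{j,p},\zeta_{j,p}\}\Vdash\xi_m$ for $m=m(j,p)$. The conditions for $s$ hold because $w_j\cap\pi_p=\hat c_m\subseteq w_m$, so that $(w_j\cup w_m)\cap(\pi_p\cup w_m)=w_m$. The conditions for $t$ hold because $t(\zeta_{j,p})=t(\xi_m)$ and $\mathbf 1\in t(\eta_{j,p})$.

Now consider $K$ and $b^*$. Conditions (a) and (c) follow from $\xi_j\le\eta_{j,p}$ and $b^*\subseteq\lambda_{j,j'}$. For (b), let $Y$ meet every member of $K$. If $Y$ meets $b^*$, we are done.

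Otherwise, for all $j,j'$, the set $Y$ contains $\zeta_{j,0}$ or $\zeta_{j',1}$. Hence there is a $p$ such that $\zeta_{j,p}\in Y$ for *all* $j$. As $Y$ meets $\kappa_p$, it also contains some $\eta_{j,p}$. Then $\xi_{m(j,p)}\in\mathrm{cl}(Y)\cap b^*$. ∎

In $N_3$, define

$$a_1=(K\cup\{g\},+),\qquad a_2=(N_2\setminus\{g\},+).$$

Call an element *greatest* if every element of its level is $\le$ it. In $N_2$, both $g$ and the full set $N_1$ are greatest. So $a_1$ and $a_2$ are greatest in $N_3$.

We obtain $\mathcal I$ and $\mathcal J$ from $\mathcal N$ by deleting elements of sign $+$.

* Of these elements, $\mathcal I$ keeps only $a_1$ and $a_2$.
* Of these elements, $\mathcal J$ keeps only $\mu\{a_1\}$, $\mu\{a_2\}$ and $\mu\{a_1,a_2\}$.

We have $b^*\in\mathrm{cl}(q(a_1))$ by Lemma 7, and $b^*\in q(a_2)$. Each $q(a_i)$ contains a greatest element. Hence *every element of sign $+$ in $\mathcal J$ has $b^*$ as a $q$-successor.*

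In both structures, interpret:

* $W$ as $\{\mathbf 0,d,e_0,e_2\}$;
* $U_p$ as the words containing $\pi_p$;
* $Z$ as the words containing $\{P^0_\square\}\times\mathbb N$;
* $\mathsf{Halt}$ as the words containing some $(P^p_h,i)$;
* $T_p$ as the words that contain $(P^{1-p}_{f(\alpha,\beta,\gamma)},i+1)$ whenever they contain $(P^p_\alpha,i)$, $(P^p_\beta,i+1)$ and $(P^p_\gamma,i+2)$.

The remaining names are interpreted as follows.

| | $A$ | $\mathsf{Copy}$ | $\mathsf{Run}$ |
|---|---|---|---|
| $\mathcal I$ | $\{a_1\}$ | $K\cup\{g\}$ | $\{b^*,g\}$ |
| $\mathcal J$ | $\emptyset$ | $\emptyset$ | $\{b^*\}$ |

**Lemma 8.** $\mathcal I$ and $\mathcal J$ are models of $\mathcal O_M$.

*Proof.* Axioms (1), (2), (7), (10), (11) and the axiom for $Z$ hold by definition. The concept $\exists v.(W\sqcap D)$ holds exactly at the elements of sign $+$.

(3) In $\mathcal I$, $a_1$ has the $q$-successor $g$, and $a_2$ has the $q$-successor $b^*$. In $\mathcal J$, all elements of sign $+$ have the $q$-successor $b^*$.

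(4) As $M$ does not halt, no $w_m$ is in $\mathsf{Halt}$. So $b^*$ does not satisfy $\exists r.\exists s.\mathsf{Halt}$. The premise is therefore false everywhere in $\mathcal J$. In $\mathcal I$, it requires sign $+$ and the $q$-successor $g$, so it holds only at $a_1$.

(5) Every $r$-successor of an element of $K\cup\{g\}$ has $\mathbf 0$ or $d$ as a $t$-successor.

(6) The premise fails at $\kappa_0$ and $\kappa_1$, since $\mathbf 0\notin D$ and $\mathbf 1\notin W$. At $\lambda_{j,j'}$, the two conclusions are witnessed by $\zeta_{j,0}$ and $\zeta_{j',1}$. At $g$, they hold because $\mathbf 1$ satisfies $U_p$ and $G_p$.

(8) The words $d,d_p,\mathbf 1$ satisfy $D$, and both $w_0$ and $\mathbf 1$ contain $\hat c_0$.

(9) The element $\xi_m$ satisfies $\exists t.G_p$ only for $p=m\bmod 2$. For this $p$, track $p$ of $w_m$ is exactly $c_m$, and track $1-p$ is $c_{m+1}$. So $w_m$ satisfies $T_p\sqcap P^{1-p}_\square$. The word $\mathbf 1$ satisfies this concept for both values of $p$. ∎

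### 2.4 Horn concepts are preserved

**Lemma 9.** Let $X\subseteq\Delta^{\mathcal I}$, $b\in\Delta^{\mathcal J}$ and $X\Vdash b$. For every Horn-$\mathcal{ALCI}_u$ concept $H$ over $\Sigma$, if $X\subseteq H^{\mathcal I}$ then $b\in H^{\mathcal J}$.

*Proof.* Let $\rho$ be a role name in $\Sigma$, the inverse of one, or $u$. Write $\rho_{\mathcal I}(x)$ and $\rho_{\mathcal J}(b)$ for successor sets in the two models. We claim the following for all $x\in\Delta^{\mathcal I}$, $X\subseteq\Delta^{\mathcal I}$ and $b\in\Delta^{\mathcal J}$.

* **(Sim)** If $b\le x$, then each member of $\rho_{\mathcal J}(b)$ is $\le$ some member of $\rho_{\mathcal I}(x)$.
* **(Forth)** If $X\Vdash b$ and $Y\subseteq\Delta^{\mathcal I}$ meets $\rho_{\mathcal I}(x)$ for all $x\in X$, then $\mathrm{cl}(Y)$ meets $\rho_{\mathcal J}(b)$.
* **(Back)** If $X\Vdash b$, then $\rho_{\mathcal J}(b)\subseteq\mathrm{cl}(\bigcup_{x\in X}\rho_{\mathcal I}(x))$.

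Each role other than $u$ leads from one fixed level to one fixed level, and the claims are vacuous elsewhere. Note also that $\mu Y\in\Delta^{\mathcal J}$ for every nonempty $Y\subseteq N_k\cap\Delta^{\mathcal I}$.

*Case $\rho\in\{s,t,r,q\}$.* The claims are the definition of $\le$ and conditions (b) and (c).

*Case $\rho=n$.* The shift is monotone and commutes with intersections.

*Case $\rho=n^-$.* An $n$-predecessor of $b$ arises by prefixing a letter, that is, a subset of $\Lambda$. For (Sim) and (Back), prefix the same letter to $x$, or to all members of $X$. For (Forth), choose in $Y$ one predecessor of each member of $X$. Their intersection is a predecessor of $\bigcap X=b$.

*Case $\rho=\sigma^-$ with $\sigma\in R_k$.* For (Sim), if $b\in\sigma(b')$, then $b'\le b'[\sigma,x]\in\rho_{\mathcal I}(x)$.

For (Forth), discard from $Y$ all elements that have no $\sigma$-successor in $X$. Then $X\subseteq\bigcup_{y\in Y}\sigma(y)$, and each $\sigma(y)$ contains a member of $X$, which is above $b$. So $b\in\sigma(\mu Y)$. Moreover, $Y\Vdash\mu Y$ by Lemma 6(1).

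For (Back), let $b\in\sigma(b')$ and put $Y=\{b'[\sigma,x]:x\in X\}$. Its members are $\sigma$-predecessors in $\mathcal I$ of members of $X$. By Lemma 6(2), $Y\Vdash b'$ unless $b'$ has sign $+$. In that case $\sigma=q$. Since $q(a_1)\cup q(a_2)=N_2$, some $a_i$ is a $q$-predecessor of a member of $X$. As $a_i$ is greatest and has sign $+$, Lemma 6(2) gives $Y\cup\{a_i\}\Vdash b'$.

*Case $\rho=v$.* Every element of $N_3$ has $e_1$ or $e_2$ as a $v$-successor, and both are greatest. This gives (Sim). By (d), some $x\in X$ has $v(x)=v(b)$. This gives (Forth) and (Back).

*Case $\rho=v^-$.* Each $e_j$ has a greatest predecessor in $\mathcal I$, namely $a_1$ or $(N_2,-)$. This gives (Sim). For the other two claims, $X=\{b\}$. If $y\in Y$ is a $v$-predecessor of $b$, then so is $\mu\{y\}$, which has the same sign. This gives (Forth). For (Back), elements of sign $-$ belong to both models, and the elements of sign $+$ in $\mathcal J$ lie in $\mathrm{cl}(\{a_1,a_2\})$.

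*Case $\rho=u$.* Every element of $\mathcal J$ belongs to $\mathcal I$ or to $\mathrm{cl}(\{a_1,a_2\})$. This gives (Sim) and (Back). For (Forth), take any $y\in Y$. Either $y$ belongs to $\mathcal J$, or $y\in\{a_1,a_2\}$ and we use $\mu\{y\}$.

This proves the claims. For $P\in\Lambda$, the definitions give two facts:

* $b\le x$ and $b\in P^{\mathcal J}$ imply $x\in P^{\mathcal I}$;
* $X\Vdash b$ and $X\subseteq P^{\mathcal I}$ imply $b\in P^{\mathcal J}$.

By (Sim) and induction, the first fact extends to all positive concepts over $\Sigma$.

We now prove the lemma by induction on $H$. Concept names are covered by the second fact, $\top$ and $\sqcap$ are trivial, and $\bot$ is covered because $X\neq\emptyset$. For $L\to H'$, if $b\in L^{\mathcal J}$, then $X\subseteq L^{\mathcal I}$ by (a). So $X\subseteq H'^{\mathcal I}$, and the induction hypothesis applies. For $\exists\rho.H'$, apply (Forth) with $Y=H'^{\mathcal I}$ and then the induction hypothesis. For $\forall\rho.H'$, use (Back) in the same way. ∎

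**Proof of Theorem 1.** Suppose that $M$ does not halt and that $H\in\mathcal H$ is a $\Sigma$-definition of $A$. By Lemma 8, $H^{\mathcal I}=\{a_1\}$ and $H^{\mathcal J}=\emptyset$. But $\{a_1\}\Vdash\mu\{a_1\}$, so Lemma 9 gives $\mu\{a_1\}\in H^{\mathcal J}$, a contradiction.

Together with Lemma 5, this shows that $A$ has a $\Sigma$-definition in $\mathcal H$ iff $M$ halts. By Lemma 4, $A$ is always implicitly definable. By (†), the reduction also applies to interpolants.

Both problems are in $\Sigma^0_1$, because candidates can be enumerated and entailment in $\mathcal{ALCI}_u$ is decidable. A computable size bound would turn this enumeration into a decision procedure. ∎

## 3. Proof of Theorem 2

**Lemma 10.** There are effective, equivalence-preserving translations, adding no new symbols, from Horn-$\mathcal L$ to $\mathrm{TH}(\mathcal L)$, and from $\mathrm{TH}(\mathcal L)$ to both Horn-FO and $\mathcal L$. This holds for concepts and for ontologies.

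*Proof.* For the first translation, it suffices to express $L(x)\to\psi$ for positive $L$ and tree-Horn $\psi$. Use induction on $L$. The base cases are trivial, $\sqcap$ gives nested implications, and $\sqcup$ gives a conjunction. The concept $\exists\rho.L'$ gives $\forall y(\rho(x,y)\to(L'(y)\to\psi))$ with $y$ fresh.

For the second, an implication from an atom to a Horn-FO formula is equivalent to a Horn-FO formula. To see this, pass to prenex form and add the atom to the body of every clause.

For the third, we show by induction that each tree-Horn formula is equivalent to a Boolean combination of formulas $E(z)$, with $E$ an $\mathcal L$ concept and $z$ a free variable. For $\exists y(\rho(x,y)\wedge\psi)$, write $\psi$ as $\bigvee_i(E_i(y)\wedge\chi_i)$ with $y$ not free in $\chi_i$. The result is $\bigvee_i((\exists\rho.E_i)(x)\wedge\chi_i)$. The universal quantifier is dual. ∎

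The main step is the following interpolation theorem. Its proof is a back-and-forth construction in the spirit of Keisler's characterization of Horn sentences [3, §6.2], with a term model in place of a reduced product.

**Proposition 11.** Let $\varphi(x)$ be a Horn-FO formula over any signature, and let $C$ be an $\mathcal L$ concept with $\varphi(x)\models C(x)$. Then there is a $\mathrm{TH}(\mathcal L)$ concept $\psi$ over $\mathrm{sig}(C)$ with $\varphi(x)\models\psi(x)\models C(x)$.

*Proof.* In this proof, "tree-Horn" means $\mathrm{TH}(\mathcal L)$ over $\mathrm{sig}(C)$. Write $C$ using only $\top,\neg,\sqcap,\exists$. Let $\Psi(x)$ be the set of tree-Horn consequences of $\varphi(x)$. It is closed under conjunction, so by compactness it suffices to prove $\Psi(x)\models C(x)$.

Let $\mathcal B\models\Psi(b_0)$. Passing to an elementary extension, we may assume that $\mathcal B$ is $\omega$-saturated. Take a new constant $t_0$ and Skolemize $\varphi(t_0)$ to obtain a universal Horn theory $T$. Fix a countably infinite supply of further constants.

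A *state* consists of a finite set $\Theta$ of ground atoms, ground terms $\bar t=t_0,\dots,t_k$, and elements $\bar b=b_0,\dots,b_k$ of $\mathcal B$, such that

$$T\cup\Theta\models\psi(\bar t)\ \Longrightarrow\ \mathcal B\models\psi(\bar b)\qquad\text{for all tree-Horn }\psi(x_0,\dots,x_k).\tag{$*$}$$

Since Skolemization is conservative, $(\emptyset,t_0,b_0)$ is a state. A state can be extended in three ways.

1. *Suppose $b_i\in P^{\mathcal B}$ for a concept name $P$ of $C$.* Add $P(t_i)$ to $\Theta$. The new instance of $(*)$ for $\psi$ follows from the old instance for $P(x_i)\to\psi$.

2. *Suppose $b_i\in(\exists\rho.E)^{\mathcal B}$ for a subconcept $\exists\rho.E$ of $C$.* Choose a witness $b'$ and a constant $c$ not occurring in $T,\Theta,\bar t$. Add $\rho(t_i,c)$ to $\Theta$ (nothing if $\rho=u$), and append $c$ to $\bar t$ and $b'$ to $\bar b$. The new instance for $\psi(\bar x,y)$ follows from the old instance for $\forall y(\rho(x_i,y)\to\psi)$.

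3. *Suppose $T\cup\Theta\models\rho(t_i,t')$ for a ground term $t'$ and a role $\rho$ of $C$.* Let $\Phi$ be the set of tree-Horn $\psi(\bar x,y)$ with $T\cup\Theta\models\psi(\bar t,t')$. It is closed under conjunction. By $(*)$, we have $\mathcal B\models\exists y(\rho(b_i,y)\wedge\psi(\bar b,y))$ for each $\psi\in\Phi$. By saturation, a single $\rho$-successor $b'$ of $b_i$ satisfies all of $\Phi(\bar b,y)$. Append $t'$ to $\bar t$ and $b'$ to $\bar b$. Then $(*)$ holds by the choice of $b'$.

There are countably many tasks $(i,P)$, $(i,\exists\rho.E)$ and $(i,\rho,t')$, and an applicable task stays applicable. So there is a sequence of states in which every task that becomes applicable is eventually performed. Let $\Theta_\infty$ be the union of its sets $\Theta$.

By $(*)$ for $\bot$ and compactness, $T\cup\Theta_\infty$ is satisfiable. As a satisfiable universal Horn theory, it has a least term model $\mathcal M$. Every element of $\mathcal M$ is the value of a ground term, and a ground atom holds in $\mathcal M$ iff it follows from $T\cup\Theta_\infty$. By compactness, such an atom already follows at some finite stage.

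We claim that for all $i$ and all subconcepts $E$ of $C$,

$$t_i^{\mathcal M}\in E^{\mathcal M}\iff b_i\in E^{\mathcal B}.$$

Use induction on $E$. For a concept name, $\Rightarrow$ is $(*)$ and $\Leftarrow$ is extension 1. The Boolean cases are trivial. For $\exists\rho.E'$, the direction $\Rightarrow$ follows from extension 3, and $\Leftarrow$ from extension 2, each with the induction hypothesis for $E'$.

Since $\mathcal M\models\varphi(t_0)$, we have $t_0^{\mathcal M}\in C^{\mathcal M}$. Hence $b_0\in C^{\mathcal B}$. ∎

**Proof of Theorem 2.** (1) One direction is Lemma 10. For concepts, the other direction is Proposition 11 with $\varphi\equiv C$. For ontologies, suppose a Horn-FO sentence $\varphi$ is equivalent to an $\mathcal L$ ontology, written as $\forall x\,C(x)$. Proposition 11 gives $\varphi\models\psi(x)\models C(x)$, so $\varphi\equiv\forall x\,\psi(x)$.

(2) Lemma 10 shows that $\mathrm{TH}(\mathcal L)$ extends Horn-$\mathcal L$, and reduces its entailment problem to that of $\mathcal L$.

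Now let $\mathcal O_1\cup\mathcal O_2\models C_1\sqsubseteq C_2$ in $\mathrm{TH}(\mathcal L)$. By Lemma 10 and the CIP of $\mathcal L$, there is an interpolant $C$ in $\mathcal L$. The formula $\varphi(x)=\bigwedge(\mathcal O_1\cup\mathcal O_2)\wedge C_1(x)$ is equivalent to a Horn-FO formula and entails $C(x)$. The concept $\psi$ given by Proposition 11 is then an interpolant. The PBDP follows by (†). ∎

## 4. Proof of Theorem 3

We bound the length of a chase derivation and then read off an interpolant of size linear in that length. Extracting interpolants from chase proofs is a known technique in query reformulation [1].

### 4.1 Normal form

Add $A\sqsubseteq C_1$ to $\mathcal O_1$ and $C_2\sqsubseteq B$ to $\mathcal O_2$, with $A,B$ fresh. Apply the standard polynomial normalization (see [4]), using disjoint fresh names on the two sides. This gives conservative extensions whose axioms have the forms

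$$P_1\sqcap\dots\sqcap P_l\sqsubseteq Q\ \ (l\geq0),\qquad P\sqsubseteq\exists\rho.Q,\qquad\exists\rho.P\sqsubseteq Q,\qquad P\sqsubseteq\bot.$$

An interpolant for $A\sqsubseteq B$ is an interpolant for the original input.

To remove $\bot$, replace it by a fresh name $Q_\bot$. Add $\exists\rho.Q_\bot\sqsubseteq Q_\bot$ to $\mathcal O_i$ for all role names $\rho$ of $\mathcal O_i$ and their inverses, and add $Q_\bot\sqsubseteq B$ to $\mathcal O_2$.

The inclusion $A\sqsubseteq B$ is still entailed. Indeed, the connected component of a counterexample would avoid $Q_\bot$, and so would be a model of the old ontologies. Substituting $\bot$ for $Q_\bot$ in a new interpolant gives an old one, where $\bot\to\psi$ is replaced by $\top$.

So assume that $\mathcal O=\mathcal O_1\cup\mathcal O_2$ uses only the first three forms, and let $n$ be its size.

### 4.2 Short derivations

A *derivation* starts from a set of unary facts about one variable and applies one axiom per step. An axiom $P\sqsubseteq\exists\rho.Q$ applied to $P(x)$ creates a fresh variable $y$ and writes $\rho(x,y)$ and $Q(y)$. The other axioms write $Q(x)$ when their premises are present. The variables thus form a tree.

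**Lemma 12.** If $\mathcal O\models A\sqsubseteq B$, then a derivation of $B(x_0)$ from $A(x_0)$ can be computed in time $2^{2^{O(n)}}$.

*Proof.* For each set $S$ of concept names of $\mathcal O$, put $F_0(S)=S$. Obtain $F_{k+1}(S)$ from $F_k(S)$ as follows.

* For each axiom $P_1\sqcap\dots\sqcap P_l\sqsubseteq Q$ with all $P_j\in F_k(S)$, add $Q$.
* For each axiom $P\sqsubseteq\exists\rho.Q$ with $P\in F_k(S)$, form
$$S'=\{Q\}\cup\{Q':(\exists\rho^-.P'\sqsubseteq Q')\in\mathcal O,\ P'\in F_k(S)\}.$$
Add every $Q''$ for which there is an axiom $\exists\rho.P''\sqsubseteq Q''$ with $P''\in F_k(S')$.

The function $F_{k+1}$ is determined by $F_k$, and all values grow. So a fixed point $F$ is reached for some $k\le n2^n$.

The recursion constructs a derivation of all facts $F_k(S)(x)$ from $S(x)$. Its maximal length $\ell_k$ satisfies $\ell_0=0$ and $\ell_{k+1}\le(n+1)\ell_k+O(n^2)$. This gives the stated bound, provided that $B\in F(\{A\})$.

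To see that it is, take the interpretation whose elements are the sets $F(S)$, with concept names interpreted by membership. Include every edge that violates no axiom of the form $\exists\rho.P\sqsubseteq Q$. As $F$ is a fixed point, the conjunction axioms hold, and $F(S')$ witnesses $P\sqsubseteq\exists\rho.Q$ at $F(S)$. So this is a model of $\mathcal O$, and $B\in F(\{A\})$ follows. ∎

### 4.3 Reading off the interpolant

Let $\Sigma_i=\mathrm{sig}(\mathcal O_i)$ and $\Sigma=\Sigma_1\cap\Sigma_2$. Fix the derivation from Lemma 12, with steps $1,\dots,m$. We assign variables, facts and steps to sides.

* A variable is *public* if its path from $x_0$ uses only role names in $\Sigma$. Otherwise, the first role name outside $\Sigma$ on that path lies in exactly one $\Sigma_i$, and the variable *belongs to side $i$*.
* A fact is *public* if its symbol is in $\Sigma$ and its variables are public. It belongs to side $i$ if it has a variable of side $i$, or if its variables are public and its symbol is in $\Sigma_i\setminus\Sigma$.
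* A step belongs to side $i$ if it uses or creates a variable of side $i$. A step involving only public variables is assigned to a side whose ontology contains its axiom.

*A step of side $i$ reads and writes only facts that are public or belong to side $i$.* This is clear if all or none of its variables are public. Otherwise, the step uses or creates an edge between a public variable and a variable of side $i$. The role name of that edge is in $\Sigma_i\setminus\Sigma$. So the axiom is in $\mathcal O_i$, and the statement follows.

Put $\psi_m=\top$. Define $\psi_{j-1}$ according to the public facts written by step $j$:

| public facts written | step of side 1 | step of side 2 |
|---|---|---|
| none | $\psi_j$ | $\psi_j$ |
| $Q(x)$ | $Q(x)\wedge\psi_j$ | $Q(x)\to\psi_j$ |
| $\rho(x,y)$, with $y$ new | $\exists y(\rho(x,y)\wedge\psi_j)$ | $\forall y(\rho(x,y)\to\psi_j)$ |
| $\rho(x,y)$ and $Q(y)$, with $y$ new | $\exists y(\rho(x,y)\wedge Q(y)\wedge\psi_j)$ | $\forall y(\rho(x,y)\to(Q(y)\to\psi_j))$ |

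Each $\psi_j$ is tree-Horn over $\Sigma$. Its free variables are public variables present after step $j$.

Let $\Phi^i_j$ be the conjunction of the facts present after step $j$ that are public or belong to side $i$. We show by downward induction on $j$ that

$$\mathcal O\models\Phi^1_j\to\psi_j\qquad\text{and}\qquad\mathcal O\models\Phi^2_j\wedge\psi_j\to B(x_0).$$

For $j=m$ this holds because $B(x_0)$ belongs to side 2.

Let step $j$ belong to side $i$, and let $\theta$ be the conjunction of the public facts it writes. Omit the quantifiers on $y$ below if the step creates no variable. By the observation above,

$$\mathcal O\models\Phi^i_{j-1}\to\exists y\,\Phi^i_j,\qquad\Phi^i_j\models\theta,\qquad\Phi^{3-i}_j\equiv\Phi^{3-i}_{j-1}\wedge\theta.$$

* If $i=1$, then $\psi_{j-1}\equiv\exists y(\theta\wedge\psi_j)$. By induction, this follows from $\exists y\,\Phi^1_j$, and hence from $\Phi^1_{j-1}$.
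* If $i=2$, then $\psi_{j-1}\equiv\forall y(\theta\to\psi_j)$. This follows from $\Phi^1_{j-1}$, because $\Phi^1_{j-1}\wedge\theta$ implies $\psi_j$ by induction and $y$ is new.

In both cases, $\Phi^2_{j-1}\wedge\psi_{j-1}$ implies $\exists y(\Phi^2_j\wedge\psi_j)$ under $\mathcal O$, and hence $B(x_0)$. This completes the induction.

Since $\Phi^1_0=A(x_0)$ and $\Phi^2_0=\top$, the formula $\psi_0(x_0)$ is an interpolant. It has $O(m)$ symbols, which proves the upper bound.

### 4.4 Lower bound

We use the counter ontology that [4] uses for $\mathcal{ELI}$ definitions, following [6]. For $k\geq1$, it has the following axioms, where $\sigma\in\{r,s\}$, $0\le i<k$ and $0\le j<i$:

$$\top\sqsubseteq\exists\sigma.\top,\qquad A\sqsubseteq R\sqcap\bar X_0\sqcap\dots\sqcap\bar X_{k-1},\qquad X_0\sqcap\dots\sqcap X_{k-1}\sqsubseteq E,$$
$$\exists\sigma^-.(\bar X_i\sqcap X_0\sqcap\dots\sqcap X_{i-1})\sqsubseteq X_i,\qquad\exists\sigma^-.(X_i\sqcap X_0\sqcap\dots\sqcap X_{i-1})\sqsubseteq\bar X_i,$$
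$$\exists\sigma^-.(\bar X_i\sqcap\bar X_j)\sqsubseteq\bar X_i,\qquad\exists\sigma^-.(X_i\sqcap\bar X_j)\sqsubseteq X_i,$$
$$E\sqsubseteq B,\qquad\exists r.B\sqcap\exists s.B\sqsubseteq B,\qquad B\sqcap R\sqsubseteq A.$$

Its size is polynomial in $k$. Let $\Sigma=\{R,E,r,s\}$ and $\delta=2^k-1$. With $E_0=E$ and $E_{l+1}=\exists r.E_l\sqcap\exists s.E_l$, the concept $R\sqcap E_\delta$ defines $A$. We show that every $\mathrm{TH}(\mathcal{ALCI})$ $\Sigma$-definition $\psi$ of $A$ has at least $2^\delta$ quantifiers.

Make the binary tree $\{r,s\}^*$ a model as follows. The names $A$ and $R$ hold only at the root, and $B$ holds everywhere. The counter holds the depth modulo $2^k$, and $E$ holds where the counter equals $\delta$. Then $\psi$ is true at the root.

Every role name and its inverse is a partial function on this tree. So when $\psi$ is evaluated at the root, each quantifier occurrence can bind at most one node, and that node does not depend on the labels. If $\psi$ has fewer than $2^\delta$ quantifiers, there is a node $w$ of depth $\delta$ whose subtree contains no such node.

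Remove $E$ from that subtree, and make $A$ and all counter names empty. Let $B$ hold everywhere except at $w$, its ancestors and its descendants. Every node outside $B$ has a child outside $B$, and the root is outside $B$, so this is again a model. At its root, $\psi$ is still true while $A$ is false, a contradiction. ∎

## 5. What remains open

Decidability of $\mathrm{TH}(\mathcal L)$ comes from the translation in Lemma 10, for which we give no elementary bound. The size bound in Theorem 3 concerns the inputs stated there, not arbitrary tree-Horn ontologies. The questions in [4] about functional roles and about $\mathcal{ELI}$ with role inclusions are not addressed here.
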